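\documentclass[11pt, reqno]{amsart}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
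\newcommand{\R}{\mathcal{R}}
\newcommand{\Sep}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\PMod}{\mathrm{PMod}}
\newcommand{\PB}{\mathrm{PB}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Tw}{\mathrm{Tw}}

\begin{document}

\title{On a filtration of the top homology group of the Johnson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K_g$ be the Johnson kernel of a closed surface of genus $g\geq 3$. Spiridonov proved that the abelian cycles of separating twists span an induced submodule $\A_g$ of $\HH_{2g-3}(\K_g,\Z)$. We show that $\A_g$ is the last term of a natural filtration of the whole group $\HH_{2g-3}(\K_g,\Z)$, and we identify every term with the equivariant homology of a poset of separating multicurves. The whole group and all $2g-2$ graded quotients are torsion-free over the group ring of $\wedge^3\HH/\HH$. We find the induced module contributed by every topological type of separating multicurve and decide when it is nonzero. For $g\geq4$ every graded quotient has infinite rank. The quotient next to $\A_g$ is computed explicitly.
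\end{abstract}
\maketitle

\section{Introduction}

Fix $g\geq 3$. Let $\Sigma_g$ be a closed oriented surface of genus $g$ and put $\HH=\HH_1(\Sigma_g)$; homology has integer coefficients unless others are shown. The elements of the \textit{mapping class group} $\Mod(\Sigma_g)$ that act trivially on $\HH$ form the \textit{Torelli group} $\I_g$, and the Dehn twists about separating curves generate the \textit{Johnson kernel} $\K_g$. By the work of Johnson \cite{Johnson1, Johnson2} there is an exact sequence
$$1\to\K_g\to\I_g\xrightarrow{\ \tau\ }\UU\to 1,\qquad \UU=\wedge^3\HH/(\Omega\wedge\HH),$$
where $\Omega\in\wedge^2\HH$ is dual to the intersection form. Thus $\GG_g=\Mod(\Sigma_g)/\K_g$ is an extension of $\Sp(2g,\Z)$ by the free abelian group $\UU$. The homology groups of $\K_g$ are $\GG_g$-modules and, in particular, modules over the Laurent polynomial ring $\Z[\UU]$.

In low degrees these groups have strong finiteness properties. The group $\K_g$ is finitely generated for $g\geq4$ by Church, Ershov and Putman \cite{CEP}, and $\HH_k(\I_g)$ is finitely generated for $k\leq g-2$ by Gaifullin \cite{Gaifullin2}. The top degree behaves differently. Bestvina, Bux and Margalit \cite{BBM} showed that $\K_g$ has cohomological dimension
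$$d=2g-3,$$
and Gaifullin \cite{Gaifullin1} found a free $\Z[\UU]$-submodule of infinite rank in $\HH_d(\K_g)$.

The work closest to ours is that of Spiridonov \cite{Spiridonov}; see \cite{Spiridonov2, Spiridonov3} for related results on the Torelli group and the hyperelliptic Torelli group in genus three. The twists about $d$ disjoint separating curves define a \textit{simple abelian cycle} in $\HH_d(\K_g)$. Let $\A_g$ be the span of these cycles. Let $N=\delta_1\cup\dots\cup\delta_g$ bound $g$ disjoint one-holed tori. The image in $\GG_g$ of the stabilizer of $N$ is $\mathcal H_g=\SL(2,\Z)^{\times g}\rtimes S_g$. The main theorem of \cite{Spiridonov} states that
\begin{equation}\label{old}
\A_g\cong\Ind_{\mathcal H_g}^{\GG_g}\PP_g,
\end{equation}
where $\PP_g=\HH_d(\Stab_{\K_g}(N))$ is free abelian of rank $(g-2)!$ and is spanned by simple abelian cycles. We extend this theorem from $N$ to arbitrary separating multicurves. The empty multicurve is included, so our results concern the whole group $\HH_d(\K_g)$.

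The \textit{pieces} of a multicurve are the components of the surface cut along it. For a piece $Y$ of genus $h$ with $n$ boundary components put $d(Y)=2h-3+n$. Let $\Sep$ be the poset of those multicurves, possibly empty, all of whose components are separating.

\begin{definition}
The \textit{reduction} $\sigma^r$ of $\sigma\in\Sep$ is obtained by deleting the components that have planar pieces on both sides. We call $\sigma$ \textit{reduced} if $\sigma=\sigma^r$. A subset $\X\subseteq\Sep$ is \textit{saturated} if, together with any $\sigma$, it contains $\sigma^r$ and every element of $\Sep$ that contains $\sigma$.
\end{definition}

We write $\HH^G_*(\X)$ for the equivariant homology of the order complex of a $G$-poset $\X$. Our first result is the following.

\begin{theorem}\label{main1}
Let $\X\subseteq\Sep$ be saturated and $\I_g$-invariant. Then the natural map
$$\HH_d^{\K_g}(\X)\to\HH_d(\K_g)$$
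is injective, and its cokernel is a torsion-free $\Z[\UU]$-module. In particular, taking $\X=\varnothing$, every nonzero class in $\HH_d(\K_g)$ generates a free $\Z[\UU]$-module.
\end{theorem}

The condition on reductions cannot be dropped. For $g\geq 4$ injectivity fails for the set of multicurves with $d$ components, because of the three-term relations of \cite{Spiridonov}.

Define the \textit{weight} of $\sigma\in\Sep$ by
$$w(\sigma)=|\sigma|+\sum_{Y\text{ planar}}d(Y)=d-\sum_{Y\text{ nonplanar}}d(Y),$$
where $Y$ runs over the pieces of $\sigma$. Adding a curve in a planar piece preserves the weight, and adding a curve in a nonplanar piece increases it. Hence $\Sep_q=\{\sigma\mid w(\sigma)\geq q\}$ is saturated. Theorem \ref{main1} gives a filtration by $\GG_g$-submodules
$$\HH_d(\K_g)=F_0\supseteq F_1\supseteq\dots\supseteq F_d\supseteq F_{d+1}=0,\qquad F_q\cong\HH_d^{\K_g}(\Sep_q).$$
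The order complex of $\Sep_1$ is the subdivided complex of separating curves. At the other end, each component of $\Sep_d$ has a least element, which is a translate of $N$. So $F_d=\A_g$, and (\ref{old}) is the injectivity assertion for $\X=\Sep_d$.

To describe the other graded quotients we need some notation. Let $Y$ be a nonplanar piece of an element of $\Sep$; we allow $Y=\Sigma_g$. Let $\PMod(Y)$ be the group of mapping classes supported in $Y$ modulo the boundary twists. Let $\I(Y)$ and $\K(Y)$ be its subgroups coming from $\I_g$ and $\K_g$. Let $\Sep(Y)$ be the poset of multicurves in $Y$ with nonperipheral separating components, and let $\Sep_+(Y)$ consist of the nonempty ones. Put
$$\QQ(Y)=\mathrm{coker}\Bigl(\HH_{d(Y)}^{\K(Y)}(\Sep_+(Y))\to\HH_{d(Y)}(\K(Y))\Bigr).$$
For $\sigma\in\Sep$ let $\Gamma_\sigma\subseteq\K_g$ be generated by the twists about the components of $\sigma$ and the mapping classes supported in its planar pieces. The group $\PP_\sigma=\HH_{w(\sigma)}(\Gamma_\sigma)$ is free abelian of rank $\prod(m-2)!$, where $m$ runs over the numbers of boundary components of the planar pieces. Finally, let $\GG_\sigma\subseteq\GG_g$ be the image of the stabilizer of $\sigma$.

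\begin{theorem}\label{main2}
Let $0\leq q\leq d$. The images of the groups $\HH_d(\Stab_{\K_g}(\sigma))$ with $w(\sigma)=q$ generate a $\GG_g$-submodule of $F_q/F_{q+1}$ isomorphic to
$$\bigoplus_\sigma\Ind_{\GG_\sigma}^{\GG_g}\Bigl(\PP_\sigma\otimes\bigotimes_Y\QQ(Y)\Bigr).$$
Here $\sigma$ runs over the topological types of reduced multicurves of weight $q$, and $Y$ runs over the nonplanar pieces of $\sigma$.
\end{theorem}

The tensor product is a $\GG_\sigma$-module because it arises as a quotient of $\HH_d(\Stab_{\K_g}(\sigma))$. If $Y$ is a one-holed torus, then $\QQ(Y)=\Z$, so for $q=d$ we recover (\ref{old}). The next theorem says exactly which summands are nonzero.

\begin{theorem}\label{main3}
We have $\QQ(Y)=0$ if and only if $Y$ has genus one and at least two boundary components. The module $\QQ(\Sigma_g)=F_0/F_1$ has infinite rank over $\Z[\UU]$.
\end{theorem}

In particular, the stabilizers of all separating curves together account only for a submodule of infinite corank in $\HH_d(\K_g)$.

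One might expect the submodule in Theorem \ref{main2} to be all of $F_q/F_{q+1}$. This is false for $g\geq 4$. For $q=d-1$ that submodule is zero, and we can compute the whole quotient. Let $V_i\subset\HH$ be the homology of the torus bounded by $\delta_i$, and write $\Omega=\sum\Omega_i$ with $\Omega_i\in\wedge^2V_i$. Let $\mathbf B_g$ be the set of pairs $b=(i,\{J,J'\})$ with $\{1,\dots,g\}=\{i\}\sqcup J\sqcup J'$ and $J,J'\neq\varnothing$. For such $b$ choose two disjoint curves in the planar piece of $N$, possibly peripheral, that cut off the tori indexed by $J$ and by $J'$. Let $\sigma_b$ consist of these curves and all $\delta_j$ with $j\neq i$. Let $I_b\subset\Z[\UU]$ be the ideal generated by the elements $u-1$, where $u$ runs over the image of $V_i\wedge\sum_{j\in J}\Omega_j$ in $\UU$. The inclusions $I_b\subset\Z[\UU]$ and $\Gamma_{\sigma_b}\subset\Gamma_N$ allow us to define
$$\R_g=\ker\Bigl(\bigoplus_{b\in\mathbf B_g}I_b\otimes\PP_{\sigma_b}\to\Z[\UU]\otimes\HH_{d-1}(\Gamma_N)\Bigr).$$

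\begin{theorem}\label{main4}
There is an exact sequence of $\GG_g$-modules
$$0\to\A_g\to F_{d-1}\to\Ind_{\UU\rtimes\mathcal H_g}^{\GG_g}\R_g\to0.$$
The $\Z[\UU]$-module $\R_g$ is finitely generated and torsion-free of rank $(g-1)!\sum_{k=2}^{g-2}\frac1k$.
\end{theorem}

\begin{corollary}\label{cor}
For $0\leq q\leq d$ the quotient $F_q/F_{q+1}$ is a torsion-free $\Z[\UU]$-module of infinite rank, with the single exception that $F_2=F_3$ for $g=3$.
\end{corollary}

These results fall short of a presentation of $\HH_d(\K_g)$. We do not compute the groups $\QQ(Y)$, and the following remains open here.

\begin{question}
Is $\HH_{2g-3}(\K_g)$ finitely generated as a $\GG_g$-module?
\end{question}

\section{Preliminaries and sketch of proof}

\subsection{Known facts}
A \textit{bounding pair map} is $T_\gamma T_{\gamma'}^{-1}$, where $\gamma$ and $\gamma'$ are disjoint, nonisotopic, homologous nonseparating curves. By \cite{Johnson1},
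\begin{equation}\label{BP}
\tau(T_\gamma T_{\gamma'}^{-1})=\pm[\gamma]\wedge\Omega'.
\end{equation}
Here $\Omega'=\sum a_j\wedge b_j$, where $a_j,b_j$ is a symplectic basis of a complement $\HH'$ to $\Z[\gamma]$ in the homology of one side of $\gamma\cup\gamma'$.

\begin{fact}\label{multitwist}
Let $M$ be a multicurve without separating components. The group of multitwists along $M$ that lie in $\I_g$ is generated by bounding pair maps formed from components of $M$ \cite{Vautaw}. The homomorphism $\tau$ is injective on this group \cite[Theorem A.1]{BBM}.
\end{fact}

\begin{fact}[{\cite[Theorem 1.2 and Corollary 3.7]{Ivanov}}]\label{pure}
If a nonzero power of $f\in\I_g$ fixes the isotopy class of a curve, then so does $f$.
\end{fact}

\begin{fact}[\cite{Arnold, Brieskorn}]\label{braid}
The pure mapping class group $\Pi_m$ of the sphere with $m$ punctures has cohomological dimension $m-3$. Its homology is free abelian, with Poincar\'e polynomial $\prod_{k=2}^{m-2}(1+kt)$. The $k$th homology group of the complement of a locally finite arrangement of complex affine hyperplanes is the direct sum of the $k$th homology groups of the local complements at the flats of codimension $k$ (Brieskorn's lemma).
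\end{fact}

\subsection{Stabilizers of separating multicurves}
The notions of reduction and of a saturated set, and the groups $\Gamma_\sigma\subseteq\K(Y)$, are defined for $\Sep(Y)$ exactly as for $\Sep$. By \cite[Lemma 2.1]{BLM}, the group $\Gamma_\sigma$ is a central extension of $\prod\Pi_m$ by $\Z^{|\sigma|}$, the product being over the planar pieces. Its cohomological dimension is therefore $|\sigma|+\sum(m-3)$, and its top homology is free abelian of rank $\prod(m-2)!$. We regard $\UU(Y)=\I(Y)/\K(Y)$ as a subgroup of $\UU$.

\begin{lemma}\label{product}
For $\sigma\in\Sep$ there is an exact sequence
$$1\to\Gamma_\sigma\to\Stab_{\K_g}(\sigma)\to\prod_{Y\text{\rm\ nonplanar}}\K(Y)\to1,$$
and the quotient acts trivially on $\HH_*(\Gamma_\sigma)$.
\end{lemma}
\begin{proof}
An element $f$ of the stabilizer fixes the components of $\sigma$ and their sides. So, modulo $\Gamma_\sigma$, it is a product of elements $f_Y\in\I_g$ supported in the nonplanar pieces. These commute with $\Gamma_\sigma$, and it remains to see that $\tau(f_Y)=0$.

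Choose $\iota_Y$ supported in $Y$ and acting by $-1$ on the image of $\HH_1(Y)$ in $\HH$. It fixes $\tau(f_{Y'})$ for $Y'\neq Y$. The product of all the $\iota_Y$ acts on $\UU$ by $-1$, so $\iota_Y$ changes the sign of $\tau(f_Y)$. Applying $1-\iota_Y$ to $\sum_{Y'}\tau(f_{Y'})=0$ gives $2\tau(f_Y)=0$, and $\UU$ is torsion-free.
\end{proof}

\subsection{Proofs of Theorems \ref{main1} and \ref{main2}}
Both theorems follow from a bound on relative homology.

\begin{prop}\label{key}
Let $\X\subseteq\Sep(Y)$ be saturated and $\I(Y)$-invariant.

{\rm(a)} The group $\HH_k^{\K(Y)}(\Sep(Y),\X)$ is zero for $k>d(Y)$, and is torsion-free over $\Z$ for $k=d(Y)$.

{\rm(b)} If $Y=\Sigma_g$, then $\HH_d^{\K_g}(\Sep,\X)$ is torsion-free over $\Z[\UU]$.
\end{prop}

The proposition is proved in Sections \ref{sec3} and \ref{sec4}. Gaifullin \cite{Gaifullin1} used the complex of cycles of \cite{BBM}, and Spiridonov \cite{Spiridonov} followed it by a complex of relative cycles on a punctured sphere. We define such complexes on every subsurface and keep cutting until only planar pieces with separating boundary remain, carrying $\X$ along. Part (b) uses the freedom in the choice of the first cut. Theorems \ref{main4} and \ref{main3} are proved in Sections \ref{sec5} and \ref{sec6}.

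\begin{proof}[Proof of Theorem \ref{main1}]
The poset $\Sep$ has a least element, so $\HH_*^{\K_g}(\Sep)=\HH_*(\K_g)$. Apply Proposition \ref{key} to the outer terms of the exact sequence
\[\HH_{d+1}^{\K_g}(\Sep,\X)\to\HH_d^{\K_g}(\X)\to\HH_d(\K_g)\to\HH_d^{\K_g}(\Sep,\X).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{main1},
\begin{equation}\label{graded}
F_q/F_{q+1}\cong\ker\bigl(\partial\colon\HH_d^{\K_g}(\Sep_q,\Sep_{q+1})\to\HH_{d-1}^{\K_g}(\Sep_{q+1})\bigr).
\end{equation}
A simplex of $\Sep_q$ lies outside $\Sep_{q+1}$ if and only if its least element has weight $q$. Sort these simplices by the reduction $\sigma$ of that element. The relative chain complex becomes the direct sum, over reduced $\sigma$ of weight $q$, of the chain complexes of the pairs $(\Sep_{\supseteq\sigma},\Sep_{\supseteq\sigma}\cap\Sep_{q+1})$.

The poset $\Sep_{\supseteq\sigma}$ is a product of contractible posets, one for each piece of $\sigma$. An element lies in $\Sep_{q+1}$ exactly when it has a new component in a nonplanar piece. So forgetting the planar factors gives an equivariant map from our pair to $\prod_Y(\Sep(Y),\Sep_+(Y))$, and this map is a homotopy equivalence.

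Put $\widetilde\QQ(Y)=\HH_{d(Y)}^{\K(Y)}(\Sep(Y),\Sep_+(Y))$, and use the Hochschild--Serre spectral sequence of Lemma \ref{product} for this product of pairs. By Proposition \ref{key}(a) and the K\"unneth formula, $E^2_{i,j}=0$ if $i>\sum d(Y)=d-q$ or $j>q$. Only the corner term contributes in degree $d$. Hence
\begin{equation}\label{relative}
\HH_d^{\K_g}(\Sep_q,\Sep_{q+1})\cong\bigoplus_\sigma\Ind_{\GG_\sigma}^{\GG_g}\Bigl(\PP_\sigma\otimes\bigotimes_Y\widetilde\QQ(Y)\Bigr),
\end{equation}
where $\sigma$ now runs over topological types. In the same way, using $\X=\varnothing$,
$$\HH_d(\Stab_{\K_g}(\sigma))\cong\PP_\sigma\otimes\bigotimes_Y\HH_{d(Y)}(\K(Y)).$$
This group maps to the summand of $\sigma$ in (\ref{relative}) by the tensor product of the maps
$$\HH_{d(Y)}(\K(Y))\twoheadrightarrow\QQ(Y)\hookrightarrow\widetilde\QQ(Y).$$
All these groups are torsion-free, so the image is $\PP_\sigma\otimes\bigotimes\QQ(Y)$. Nonreduced multicurves add nothing, since the stabilizer of $\sigma$ is contained in that of $\sigma^r$.
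\end{proof}

\section{Complexes of relative cycles and the spectral sequence}\label{sec3}

\subsection{Complex of relative cycles}
The following complex generalizes those of \cite{BBM} and \cite[Section 5]{Spiridonov}. Let $S$ be a compact connected oriented surface with $\chi(S)<0$, and let $0\neq x\in\HH_1(S,\partial S)$. A boundary component is a \textit{source} or a \textit{sink} if its coefficient in $\partial x\in\HH_0(\partial S)$ is negative or positive, respectively. A \textit{strand} is the isotopy class of an oriented essential nonperipheral simple closed curve, or of an embedded arc running from a source to a sink. Endpoints of arcs may slide along $\partial S$.

Let $\widetilde\B$ be the set of nonnegative real combinations of pairwise disjoint strands that represent $x$. If $c$ is the support of such a combination, then the combinations supported in $c$ form a convex polyhedron $P_c$ containing no line. These polyhedra are the cells of $\widetilde\B$. Let $\B=\B(S,x)$ be the union of the bounded cells. If $P_c$ is bounded, then no nontrivial nonnegative combination of strands of $c$ is null-homologous. In that case the closed strands of $c$ do not separate $S$, and no curve occurs in $c$ with both orientations.

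Let $\rho$ be a multicurve in $S$ whose components have zero intersection number with $x$. Denote by $\B^\rho\subseteq\widetilde\B^\rho$ the subcomplexes of $\B$ and $\widetilde\B$ formed by combinations disjoint from $\rho$. The proof of the next lemma is a variant of the surgery argument of \cite{BBM, Hatcher}.

\begin{lemma}\label{contr}
The complex $\B^\rho$ is contractible.
\end{lemma}
\begin{proof}
An unbounded polyhedron containing no line retracts onto its boundary. Since $\widetilde\B^\rho$ is finite-dimensional, it retracts onto $\B^\rho$. So it suffices to show that $\widetilde\B^\rho$ is nonempty and that every finite subcomplex $L\subseteq\B^\rho$ is null-homotopic in $\widetilde\B^\rho$.

Realize $\rho$ and the strands occurring in $L$ simultaneously in minimal position. Take a triangulation of $S$ that contains $\rho$ in its $1$-skeleton and is transverse to these strands. Choose it so that each strand meets each triangle in at most one segment, joining two different sides, and so that two strands of one cell of $L$ never meet the same triangle.

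Let $C$ be the set of real simplicial $1$-cocycles that are dual to $x$, do not change sign along any source or sink, and vanish on the edges of $\rho$ and of the remaining boundary components. The set $C$ is convex. It is nonempty, because any cocycle on $\rho\cup\partial S$ in the restricted cohomology class extends to a cocycle dual to $x$.

Integrating $\phi\in C$ from a base vertex gives a map $f\colon S\to\RR/\Z$ that is affine on triangles. If $t$ is not the image of a vertex, then $f^{-1}(t)$ is an oriented $1$-manifold that represents $x$ and misses $\rho$. Its arcs run from sources to sinks. Delete its inessential and peripheral closed components and average over $t\in\RR/\Z$. Different level sets are disjoint, so we obtain a point $\Phi(\phi)\in\widetilde\B^\rho$. The isotopy class of $f^{-1}(t)$ depends only on the integer parts of $\tilde f(v)-t$, where $\tilde f$ lifts $f$ to the universal cover and $v$ runs over the vertices. Hence $\Phi\colon C\to\widetilde\B^\rho$ is continuous and piecewise linear.

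Each strand $\gamma$ of $L$ has an intersection cocycle $\phi_\gamma$, and $\sum k_\gamma\gamma\mapsto\sum k_\gamma\phi_\gamma$ is a map $L\to C$. For such a cocycle, the level sets in the strip of triangles crossed by $\gamma$ are parallel copies of $\gamma$ of total measure $k_\gamma$. Outside the strips $f$ is locally constant. Thus the inclusion $L\subseteq\widetilde\B^\rho$ factors through the convex set $C$.
\end{proof}

\subsection{Marked multicurves}
Fix $Y$ and $\X$ as in Proposition \ref{key}.

\begin{definition}
A \textit{marked multicurve} $D$ is a multicurve $M$ of nonperipheral curves in $Y$, together with a set of its pieces, called \textit{active}. We require every inactive piece to have a nonseparating boundary curve. Let $\sigma(D)$ be the union of the separating components of $M$, and put
$$w(D)=|\sigma(D)|+\sum_{S\text{ active}}\bigl(-\chi(S)-1\bigr).$$
Let $\Gamma_D\subseteq\PMod(Y)$ be generated by the twists about the components of $M$ and the mapping classes supported in active pieces, and put $\I_D=\I(Y)\cap\Gamma_D$. Let $\Sep_D$ consist of those $\rho\in\Sep(Y)$ each of whose components belongs to $M$ or lies in an active piece, and put $\X_D=\X\cap\Sep_D$.
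\end{definition}

Let $D_0$ be the empty multicurve with $Y$ active, so that $w(D_0)=d(Y)$. Call $D$ \textit{terminal} if the map $\HH_1(S)\to\HH$ is zero for every active piece $S$.

\begin{construction}\label{cut}
Suppose that $D$ is not terminal. Choose an active piece $S$ and a class $x\in\HH$ having nonzero intersection number with some curve in $S$. Then $x$ restricts to a nonzero class in $\HH_1(S,\partial S)$, and $\I_D$ acts on $\B=\B(S,x)$.

Let $P_c$ be a cell of $\B$. Call the components of $S$ cut along $c$ the \textit{regions}. Let $\Upsilon\subseteq S$ be a regular neighbourhood of the union of the sources, the sinks and the arcs of $c$. Add to $M$ the closed strands of $c$ and the components of $\partial\Upsilon$ that are essential and nonperipheral in $S$, identifying isotopic curves. The new pieces inside $S$ are of two kinds. The regions of negative Euler characteristic are declared active. The components of $\Upsilon$, with the disk regions attached, are declared inactive; each of them has a source on its boundary, and sources are nonseparating. The other pieces keep their status. Denote the result by $D_c$.
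\end{construction}

Each such step increases the sum of $|M|$ and the number of inactive pieces, which is bounded. So any sequence of steps reaches a terminal marked multicurve after a bounded number of them. A curve in $S$ disjoint from $c$ lies in a region, and the core of an annular region is peripheral in $S$ or belongs to the new multicurve. Therefore
\begin{equation}\label{compatible}
\Sep_{D_c}=\{\rho\in\Sep_D\mid\text{the components of $\rho$ inside $S$ are disjoint from }c\}.
\end{equation}

\begin{lemma}\label{stab}
The stabilizer of $P_c$ in $\I_D$ is $\I_{D_c}$, and it fixes $P_c$ pointwise.
\end{lemma}
\begin{proof}
The group $\Gamma_{D_c}$ lies in $\Gamma_D$ and fixes each strand of $c$. Conversely, let $f\in\I_D$ preserve $c$. A power of $f$ fixes each strand, so $f$ fixes the closed strands by Fact \ref{pure}. An arc $\alpha$ joining distinct boundary components $\beta,\beta'$ is determined by $\beta$, $\beta'$ and the third boundary curve of a neighbourhood of $\beta\cup\alpha\cup\beta'$. Hence $f$ fixes the arcs too. After an isotopy of $S$, which may rotate $\partial S$, the map $f$ is the identity on $\Upsilon$ and near the closed strands. Thus $f\in\Gamma_{D_c}$.
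\end{proof}

\begin{lemma}\label{count}
We have $\dim P_c+w(D_c)\leq w(D)$.
\end{lemma}
\begin{proof}
The relations among the strands of $c$ in $\HH_1(S,\partial S)$ are spanned by the boundaries of the regions. So $\dim P_c$ is the number of regions minus one. For a region $W$ let $e(W)$ be the number of sides of arcs on its boundary, and put $z(W)=e(W)/2-\chi(W)$. Then $\sum z(W)=-\chi(S)$. Since arcs join sources to sinks, each boundary circle of $W$ contains an even number of arcs.

Every new separating curve is parallel to a boundary circle of a region, and this circle contains arcs. Charge the curve to that region. If $\chi(W)<0$, also charge $-\chi(W)-1$ to $W$. We claim that the total charge of $W$ is at most $z(W)-1$.
\begin{itemize}
\item If $\chi(W)<0$, this holds because at most $e(W)/2$ boundary circles contain arcs.
\item If $W$ is a disk, its charge is $0$, and $e(W)\geq4$ because distinct strands are not isotopic.
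\item If $W$ is an annulus, its charge is at most $1$, and $e(W)\geq2$ because closed strands are neither parallel nor peripheral. If $e(W)=2$, then one boundary circle is a closed strand or a component of $\partial S$, so the charge is $0$.
\end{itemize}
Summing over the regions gives
\[w(D_c)-w(D)\leq\sum_W\bigl(z(W)-1\bigr)-\bigl(-\chi(S)-1\bigr)=-\dim P_c.\qedhere\]
\end{proof}

\subsection{The spectral sequence}
Put $\Lambda=\Z[\UU(Y)]$ and consider the $\Lambda$-modules
$$h_k(D)=\HH_k^{\I_D}(\Sep_D,\X_D;\Lambda).$$
By Shapiro's lemma, $h_k(D_0)=\HH_k^{\K(Y)}(\Sep(Y),\X)$.

\begin{lemma}\label{spectral}
In the setting of Construction \ref{cut} there is a spectral sequence of $\Lambda$-modules, natural in $\X$,
$$E^1_{p,k}=\bigoplus_c h_k(D_c)\Rightarrow h_{p+k}(D),$$
where $P_c$ runs over representatives of the $\I_D$-orbits of $p$-cells of $\B$.
\end{lemma}
\begin{proof}
Consider the pair of subcomplexes
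$$\Bigl(\bigcup_c|\Sep_{D_c}|\times P_c,\ \bigcup_c|\X_{D_c}|\times P_c\Bigr)$$
of $|\Sep_D|\times\B$ and its projection to $(|\Sep_D|,|\X_D|)$. By (\ref{compatible}), the fibre over an open simplex $\rho_0\subset\dots\subset\rho_j$ is $\B^\rho$, where $\rho$ is the part of $\rho_j$ inside $S$. These fibres are contractible by Lemma \ref{contr}. So the $\I_D$-equivariant homology of the pair with coefficients in $\Lambda$ is $h_*(D)$. Now filter the pair by $\dim P_c$, as in \cite[Section VII.7]{Brown}, and apply Lemma \ref{stab}.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{sec4}

For a terminal $D$, let $\Tw(D)\subseteq\I(Y)$ be the group of those multitwists along $M\setminus\sigma(D)$ that act trivially on $\HH$.

\begin{lemma}\label{terminal}
Let $D$ be terminal. Then $h_k(D)=0$ for $k>w(D)$, and $h_{w(D)}(D)$ is a direct sum, possibly empty, of copies of $\Z[\UU(Y)/\tau(\Tw(D))]$.
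\end{lemma}
\begin{proof}
Put $\sigma=\sigma(D)$. The active pieces are planar and have separating boundary curves, so they are planar pieces of $\sigma$. Conversely, a planar piece of $\sigma$ contains no nonseparating curve. It is therefore a piece of $M$, and it must be active. Hence $\I_D=\Gamma_\sigma\times\Tw(D)$, and $w(D)$ is the cohomological dimension of $\Gamma_\sigma$.

Suppose that $\X_D$ contains an element $\rho$. Then $\rho\cup\sigma\in\X_D$. Since $(\rho\cup\sigma)^r=\sigma^r$ and $\X$ is saturated, we get $\sigma\in\X_D$. The inclusions $\rho\subseteq\rho\cup\sigma\supseteq\sigma$ then contract $\X_D$. The poset $\Sep_D$ is also contractible, so $h_*(D)=0$.

Suppose that $\X_D=\varnothing$. The group $\Gamma_\sigma$ acts trivially on $\Lambda$, and $\Lambda$ is free over $\Z[\Tw(D)]$ by Fact \ref{multitwist}. Thus $h_k(D)=\HH_k(\Gamma_\sigma)\otimes\Z[\UU(Y)/\tau(\Tw(D))]$, and the lemma follows.
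\end{proof}

\begin{proof}[Proof of Proposition \ref{key}(a)]
Starting from $D_0$, apply Construction \ref{cut} repeatedly, with arbitrary choices of $S$ and $x$. By Lemmas \ref{count}, \ref{spectral} and \ref{terminal}, induction from the terminal marked multicurves gives $h_k(D)=0$ for $k>w(D)$.

The same lemmas show that the $E^1$-page vanishes in total degrees above $w(D)$. So $E^\infty\subseteq E^1$ in total degree $w(D)$. Hence $h_{w(D)}(D)$ has a finite filtration whose quotients embed in direct sums of the modules $h_{w(D_c)}(D_c)$. By induction we obtain the following statement.
\begin{itemize}
\item[$(*)$] Whatever choices are made, every associated prime of the $\Lambda$-module $h_{d(Y)}(D_0)$ is an associated prime of $\Z[\UU(Y)/\tau(\Tw(D))]$ for some terminal $D$ reached by these choices.
\end{itemize}
Such a prime contains no nonzero integer. Since $\Lambda$ is Noetherian, every zero divisor on a $\Lambda$-module lies in an associated prime. Therefore $h_{d(Y)}(D_0)$ has no $\Z$-torsion.
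\end{proof}

Now let $Y=\Sigma_g$. Using the intersection form, we view elements of $\wedge^k\HH$ as alternating $k$-linear forms on $\HH$.

\begin{lemma}\label{avoid}
Let $f$ be a bounding pair map. There is a nonzero $x\in\HH$ with the following property. If $D$ is terminal and $x$ lies in the real span of the homology classes of its curves, then $\tau(f)$ has infinite order modulo $\tau(\Tw(D))$.
\end{lemma}
\begin{proof}
Write $\tau(f)=a\wedge\Omega'$ as in (\ref{BP}). Choose $x$ orthogonal to $\HH'$ with $a\cdot x=1$. Then there is an orthogonal splitting $\HH=\langle a,x\rangle\oplus\HH'\oplus\HH''$ with $\HH',\HH''\neq0$. We work over $\RR$ from now on. Let $V$ be the span of the curves of $D$. It is isotropic and contains $x$.

Take a bounding pair formed by curves of $D$, with $\tau$-image $a_1\wedge\Omega_1'$, and let $\pi$ be the orthogonal projection onto the corresponding subspace $\HH_1'$. Each curve $\mu$ of $D$ lies on one side of this pair. So $\pi[\mu]$ is zero or is congruent to $[\mu]$ modulo $a_1$, and therefore $\pi(V)\subseteq V$. For $y\in V^\perp$ it follows that $a_1\cdot x$, $a_1\cdot y$ and $\Omega_1'(x,y)=\pi(x)\cdot y$ all vanish. By Fact \ref{multitwist}, every element of $\tau(\Tw(D))$ thus has a representative $u\in\wedge^3\HH$ with
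\begin{equation}\label{radical}
u(x,y,z)=0\qquad\text{for all }y\in V^\perp\text{ and all }z.
\end{equation}

Suppose that $k\,a\wedge\Omega'=u+\Omega\wedge v$ with $k\neq0$. On $x^\perp/\langle x\rangle\cong\HH'\oplus\HH''$ we then have $u(x,y,z)=Ay\cdot z$, where $A$ is multiplication by $k-v\cdot x$ on $\HH'$ and by $-v\cdot x$ on $\HH''$. By (\ref{radical}), the kernel of $A$ contains the coisotropic subspace $V^\perp/\langle x\rangle$. Hence $\mathrm{im}\,A=(\ker A)^\perp\subseteq\ker A$, that is, $A^2=0$. Both eigenvalues vanish, so $k=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}(b)]
Suppose that $h_d(D_0)$ has a nonzero associated prime $\mathfrak p$. By $(*)$, it is associated to $\Z[\UU/\tau(\Tw(D))]$ for some terminal $D$, and $\Tw(D)\neq1$ because $\Z[\UU]$ is a domain. By Fact \ref{multitwist}, the group $\Tw(D)$ contains a bounding pair map $f$. Then $\tau(f)-1\in\mathfrak p$.

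Apply $(*)$ again, this time using the class $x$ of Lemma \ref{avoid} in the first step. We obtain a terminal $D'$ such that $\tau(f)-1$ is a zero divisor in $\Z[\UU/\tau(\Tw(D'))]$. So $\tau(f)$ has finite order modulo $\tau(\Tw(D'))$. But the curves of $D'$ include the support of a cycle representing $x$, which contradicts Lemma \ref{avoid}.
\end{proof}

\section{Proof of Theorem \ref{main4}}\label{sec5}

\subsection{Pieces of genus one}

\begin{lemma}\label{genusone}
If $Y$ has genus one and $n\geq2$ boundary components, then $\QQ(Y)=0$. If $n=2$, then $\K(Y)$ is free and $\widetilde\QQ(Y)$ is the augmentation ideal of $\Z[\UU(Y)]$.
\end{lemma}
\begin{proof}
Identify the image $V$ of $\HH_1(Y)$ in $\HH$ with a lattice in $\CC$. By the Birman exact sequence, $\I(Y)$ is the fundamental group of the aspherical space of $n$ distinct ordered points of $\CC/V$ modulo translations. This space has a covering with deck group $V^n/V$, namely the complement in $\CC^n/\CC$ of the hyperplanes $z_i-z_j=v$, $v\in V$. The fundamental group of the covering is generated by meridians, which are separating twists.

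So $\tau$ factors through $V^n/V$. By (\ref{BP}) it sends $(v_j)$ to $\pm\sum v_j\wedge\Omega^{(j)}$, where $\Omega^{(j)}$ is the part of $\Omega$ carried by the subsurface beyond the $j$th boundary curve. This lies in $\Omega\wedge\HH$ only if all $v_j$ are equal. Hence $\K(Y)$ is the fundamental group of the complement of the arrangement.

By Fact \ref{braid}, $\HH_{n-1}(\K(Y))$ is generated by classes near the vertices of the arrangement. At a vertex all $n$ points collide in $\CC/V$, so the local fundamental group fixes a separating curve enclosing them. Thus $\QQ(Y)=0$.

For $n=2$ the complement is $\CC\setminus V$, so $\K(Y)$ is free. The poset $\Sep_+(Y)$ is discrete, and $\I(Y)$ acts on it transitively with stabilizers generated by separating twists. So $\HH_0^{\K(Y)}(\Sep_+(Y))\cong\Z[\UU(Y)]$. Since $\QQ(Y)=0$, the boundary map identifies $\widetilde\QQ(Y)$ with the augmentation ideal.
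\end{proof}

\subsection{The exact sequence}
We compute the map $\partial$ of (\ref{graded}) for $q=d-1$. The nonplanar pieces of a reduced multicurve $\sigma$ of weight $d-1$ are one two-holed torus $Y$ and $g-1$ one-holed tori. So every element of $\Sep_{d-1}$ determines a splitting of $\HH$ into $g$ summands of rank two, and comparable elements determine the same splitting. The group $\GG_g$ is transitive on these splittings, and $\{V_1,\dots,V_g\}$ has stabilizer $\UU\rtimes\mathcal H_g$. Therefore $\partial$ is induced from its part lying over this one splitting.

The group $\I_g$ is transitive on the translates of $N$ with this splitting, and the stabilizer of $N$ is $\Gamma_N$ \cite[Proposition 2.1]{Spiridonov}. So the corresponding part of the target of $\partial$ is $\Z[\UU]\otimes\HH_{d-1}(\Gamma_N)$.

Adding a separating curve in $Y$ to $\sigma$ and reducing gives a translate of $N$. It follows that the $\sigma_b$, $b\in\mathbf B_g$, represent the $\I_g$-orbits of reduced multicurves of weight $d-1$ with our splitting. For $b=(i,\{J,J'\})$, the image of $\Stab_{\I_g}(\sigma_b)$ in $\UU$ is $\UU(Y)$, which is the image of $V_i\wedge\sum_{j\in J}\Omega_j$. By (\ref{relative}) and Lemma \ref{genusone}, the orbit of $\sigma_b$ contributes
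$$\Z[\UU]\otimes_{\Z[\UU(Y)]}\widetilde\QQ(Y)\otimes\PP_{\sigma_b}=I_b\otimes\PP_{\sigma_b}$$
to the source of $\partial$. Here we use $\delta_i$ as the base point of $\Sep_+(Y)$.

The free group $\K(Y)$ lifts to a group of mapping classes supported in $Y$, so $\Stab_{\K_g}(\sigma_b)\cong\K(Y)\times\Gamma_{\sigma_b}$. By the K\"unneth formula, $\partial$ acts on this summand as the boundary map of Lemma \ref{genusone} tensored with the map induced by $\Gamma_{\sigma_b}\subset\Gamma_N$. This is the map defining $\R_g$, which proves the exact sequence.

\subsection{The rank}
The module $\R_g$ embeds in a finitely generated free $\Z[\UU]$-module. Each $I_b$ has rank one, so the rank of $\R_g$ equals that of the kernel of
\begin{equation}\label{finite}
\bigoplus_{b\in\mathbf B_g}\PP_{\sigma_b}\to\HH_{d-1}(\Gamma_N).
\end{equation}
Fix $i$. By \cite[Lemma 2.2]{Spiridonov}, $\Gamma_N\cong\Z^{g-1}\times\PB_{g-1}$, where the first factor is generated by the $T_{\delta_j}$ with $j\neq i$ and the second is the pure braid group. Under this isomorphism $\Gamma_{\sigma_b}=\Z^{g-1}\times\PB_J\times\PB_{J'}$. The partitions $\{J,J'\}$ index the flats of codimension $g-3$ of the braid arrangement. By Fact \ref{braid}, the sum of the $\PP_{\sigma_b}$ with this $i$ maps isomorphically onto $t_i\cdot\HH_{g-3}(\Gamma_N)$, where $t_i$ is the fundamental class of the central factor $\Z^{g-1}$.

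The centre of $\PB_{g-1}$ is a direct factor, so we may also write $\Gamma_N\cong\Z^g\times\Pi_g$. Then
$$t_i\cdot\HH_{g-3}(\Gamma_N)=\bigl(t_i\otimes\HH_{g-3}(\Pi_g)\bigr)\oplus\bigl(\wedge^g\Z^g\otimes\HH_{g-4}(\Pi_g)\bigr).$$
The classes $t_1,\dots,t_g$ form a basis of $\wedge^{g-1}\Z^g$, and the second summand does not depend on $i$. So the kernel of (\ref{finite}) is a sum of $g-1$ copies of $\HH_{g-4}(\Pi_g)$. By Fact \ref{braid}, this group has rank $(g-2)!\sum_{k=2}^{g-2}\frac1k$. This completes the proof of Theorem \ref{main4}.\qed

\section{Proof of Theorem \ref{main3}}\label{sec6}

By Lemma \ref{genusone} we may assume that $Y$ has genus $h\geq2$. Let $n$ be the number of its boundary components and put $m=2h+n$. Since $g\geq3$, we have $m\geq5$. The required classes will come from regularized associahedra in the sense of twisted homology \cite{AK, KY}. For local systems of rank one, their intersection numbers were computed by Mizera \cite{Mizera}.

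\subsection{Reduction to a punctured sphere}
Let $c=\alpha_1\cup\dots\cup\alpha_h$ cut $Y$ into a sphere with $m$ holes, and put $x=\sum[\alpha_i]$. Then $P_c$ is a vertex of $\B(Y,x)$. Put $D=(D_0)_c$, $K=\K(Y)\cap\Gamma_D$ and $\X=\Sep_+(Y)$. Note that $w(D)=d(Y)=m-3$.

\begin{prop}\label{sphere}
The map $\HH_{m-3}^K(\X_D)\to\HH_{m-3}(K)$ is not surjective.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main3}]
As shown in Section \ref{sec4}, no nonzero differential enters $E^1_{0,d(Y)}$ in the spectral sequence for $D_0$. So this term embeds in $\widetilde\QQ(Y)$. Its summand $h_{d(Y)}(D)$ is obtained from $\HH^K_{m-3}(\Sep_D,\X_D)$ by induction from $\I_D/K$ to $\UU(Y)$. By Proposition \ref{sphere}, this summand contains a nonzero class coming from $\HH_{m-3}(K)$. Hence $\QQ(Y)\neq0$.

If $Y=\Sigma_g$, then $x$ is the sum of a basis of a Lagrangian summand in infinitely many ways. So there are infinitely many $\I_g$-orbits of such vertices, and $\QQ(\Sigma_g)$ contains an infinite direct sum of nonzero submodules. It is torsion-free by Theorem \ref{main1}, so its rank is infinite.
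\end{proof}

We turn to Proposition \ref{sphere}. The group $K$ embeds as a normal subgroup in $\Pi_m=\Gamma_D/\langle T_{\alpha_1},\dots,T_{\alpha_h}\rangle$. Put $\Theta=\Pi_m/K$. The action of an element of $\Gamma_D$ on $\HH$ is given by a symmetric $h\times h$ matrix, and the $T_{\alpha_i}$ give the diagonal matrices. The off-diagonal entries define a homomorphism $\Theta\to\Z^{h(h-1)/2}$ with kernel $\I_D/K\subseteq\UU$.

So $\Theta$ is poly-$\Z$, and $\Z[\Theta]$ is a Noetherian domain. Let $\FF$ be its skew field of fractions, which is flat over $\Z[\Theta]$. By Shapiro's lemma, it suffices to construct a nonzero homomorphism
$$\lambda\colon\HH_{m-3}(\Pi_m;\FF)\to\FF$$
that vanishes on the image of $\HH_{m-3}^{\Pi_m}(\X_D;\FF)$.

\subsection{The moduli space}
The moduli space $\M$ of $m$ distinct ordered points on $\CC P^1$ is a $K(\Pi_m,1)$. Let $\overline\M$ be its Deligne--Mumford compactification. Denote by $p_i,q_i$ the points corresponding to the two sides of $\alpha_i$, and by $s_1,\dots,s_n$ the other points. The boundary divisors correspond to partitions of the points into two sets of size at least two. Call a divisor \textit{separating} if its partition splits no pair $\{p_i,q_i\}$. A loop around a nonseparating divisor is the twist about a nonseparating curve of $Y$ other than the $\alpha_i$. By Fact \ref{multitwist}, it is nontrivial in $\Theta$.

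Let $\pi\colon\overline\M\to\overline\M_0$ forget all points except $p_1,q_1,p_2,q_2,s_1$ if $h=2$, and all points except $p_1,q_1,p_2,q_2,p_3,q_3$ if $h\geq3$. Denote the forgotten points by $z_1,\dots,z_r$ and put $e=\dim_\CC\M_0=m-3-r$. Separating divisors of $\overline\M_0$ are defined in the same way.

\begin{lemma}\label{acyclic}
Let $Z$ be a compact semialgebraic subset of the union of the nonseparating divisors. Then $Z$ has arbitrarily small neighbourhoods $O$ in $\overline\M$ with $\HH_*(O\cap\M;\FF)=0$. The same holds inside the fibre of $\pi$ over a point of $\M_0$.
\end{lemma}
\begin{proof}
Take a fine triangulation in which the boundary strata are subcomplexes and $Z$ is a full subcomplex. Let $O$ be the union of the open stars of the vertices of $Z$. A nonempty intersection of these stars is the open star of a simplex of $Z$. Its intersection with $\M$ is homotopy equivalent to a torus, and one circle of this torus has monodromy $T$ with $T-1$ invertible in $\FF$. So all these intersections are acyclic, and the Mayer--Vietoris argument applies. The fibre over a point of $\M_0$ is smooth and transverse to the boundary strata, so the same proof works there.
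\end{proof}

The map $\M\to\M_0$ is a fibre bundle. Its fibre is a configuration space of $r$ points and has homotopy dimension $r$. Let $\EE$ be the local system formed by the groups $\HH_r(\text{fibre};\FF)$. Then
$$\HH_{m-3}(\M;\FF)=\HH_e(\M_0;\EE).$$

\begin{lemma}\label{invertible}
If $T$ is the monodromy of $\EE$ around a nonseparating divisor of $\overline\M_0$, then $T-1$ is invertible.
\end{lemma}
\begin{proof}
The fibre $Z$ of $\pi$ over a generic point of the divisor lies in the union of the nonseparating divisors. Since $\pi$ is proper, the preimages of small polydisks form a basis of neighbourhoods of $Z$. Their intersections with $\M$ are homotopy equivalent, compatibly with inclusions, to the mapping torus of the monodromy. One of these inclusions factors through an acyclic set given by Lemma \ref{acyclic}. So the mapping torus is $\FF$-acyclic, and the Wang sequence gives the result.
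\end{proof}

\subsection{Two chambers}
A cyclic order of the retained points determines a component of the real locus of $\M_0$, called a \textit{chamber}. Its closure is an associahedron, whose facets correspond to the partitions into two cyclic intervals. We use the following chambers.
$$\begin{array}{c|c|c|c}
&\Delta&\Delta'&\text{common partitions}\\ \hline
h=2&(p_1s_1p_2q_1q_2)&(q_1s_1q_2p_1p_2)&\{p_1,q_2\},\ \{p_2,q_1\}\\
h\geq3&(p_1p_2p_3q_1q_2q_3)&(p_2p_1p_3q_2q_3q_1)&\{p_1,p_2\},\ \{q_2,q_3\},\ \{p_1,p_2,p_3\}
\end{array}$$
In the last column each partition is represented by one of its parts. In none of these orders is $p_i$ adjacent to $q_i$, so the closures miss the separating divisors. There are exactly $e$ common partitions, and they are compatible. Hence $\overline\Delta$ and $\overline{\Delta'}$ have exactly one common vertex and no other common face. Near this vertex they are opposite orthants.

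Over $\Delta'$ normalize $p_1=0$, $q_1=\infty$ and $p_2=1$. Then the retained points are real and $q_2<0$. Fix $0<\theta_1<\dots<\theta_r<\pi$. Let $L'\subset\M$ consist of the configurations over $\Delta'$ with $\arg z_j=\theta_j$ for all $j$. It is a closed submanifold of $\M$ diffeomorphic to $\RR^{m-3}$. Trivialize $\FF$ over $L'$ and define $\lambda$ to be the intersection number with $L'$.

\begin{lemma}\label{misses}
The closure of $L'$ misses all separating divisors.
\end{lemma}
\begin{proof}
Consider a separating divisor, and let $J$ be the part of its partition not containing $p_1$ and $q_1$. If $J$ consists of retained points, then the divisor projects to a separating divisor of $\overline\M_0$, which misses $\overline{\Delta'}$. Otherwise $J$ contains some $z_j$ and another point $z$. The cross-ratio $z_j/z$ extends to a continuous map $\overline\M\to\CC P^1$ that equals $1$ on the divisor. On $L'$ it has a constant nonzero argument.
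\end{proof}

\begin{proof}[Proof of Proposition \ref{sphere}]
First we show that $\lambda$ vanishes on the image of $\HH_{m-3}^{\Pi_m}(\X_D;\FF)$. For each curve in $\X_D$ consider the subset of the Teichm\"uller space of the punctured sphere where this curve has length less than a small $\varepsilon$. Several such sets meet exactly when the curves are disjoint, and their intersection is then contractible, as Fenchel--Nielsen coordinates show. The nerve is the complex whose barycentric subdivision is $|\X_D|$. So the image in question is carried by the projection of these sets to $\M$. For small $\varepsilon$ this projection misses $L'$, by Lemma \ref{misses}.

It remains to show that $\lambda\neq0$. Up to sign, $\lambda$ is the composition
$$\HH_e(\M_0;\EE)\xrightarrow{\ \lambda_1\ }\EE_y\xrightarrow{\ \lambda_2\ }\FF.$$
Here $y\in\Delta'$, the map $\lambda_1$ is intersection with $\Delta'$, and $\lambda_2$ is intersection with the product of rays $L'_y=L'\cap\pi^{-1}(y)$ in the fibre.

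\textit{The map $\lambda_1$ is surjective.} A flat section $v$ of $\EE$ over $\Delta$ defines a locally finite cycle. We apply the usual regularization to it \cite{AK, KY}. Near a face of codimension $j$, the normal corner is replaced by the product of $j$ chains. Each of these consists of a ray truncated at a small radius $\varepsilon$ and of the circle of radius $\varepsilon$ with coefficient $(T_i-1)^{-1}$, where $T_i$ is the monodromy around the corresponding divisor. The construction requires only that the $T_i$ at a face commute and that the $T_i-1$ be invertible, which holds by Lemma \ref{invertible}.

The result is a compact cycle in an arbitrarily small neighbourhood of $\overline\Delta$. It can meet $\Delta'$ only near the common vertex. There it meets the opposite orthant transversally in the single point $(-\varepsilon,\dots,-\varepsilon)$. Up to sign and parallel transport, the value of $\lambda_1$ on this cycle is $\prod_{i=1}^e(T_i-1)^{-1}v$. Since $v$ is arbitrary, $\lambda_1$ is surjective.

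\textit{The map $\lambda_2$ is nonzero.} This is clear if $r=0$. Otherwise choose distinct circular arcs $a_1,\dots,a_r$ from $p_2$ to $q_2$ in the open upper half-plane. Put $L=a_1\times\dots\times a_r\subset\pi^{-1}(y)$. Each arc crosses each ray once, so $L$ meets $L'_y$ transversally in one point.

In a coordinate with $p_2=0$ and $q_2=\infty$ the arcs become distinct nonreal rays. The proof of Lemma \ref{misses} therefore shows that $Z=\overline L\setminus L$ lies in the union of the nonseparating divisors. At a point of $Z$ some $z_j$ collides with $p_2$ or $q_2$, so $Z$ misses the closure of $L'_y$. By Lemma \ref{acyclic}, $Z$ has a neighbourhood $O$ in the fibre that misses $L'_y$ and has $O\cap\M$ acyclic. The cell $L$ defines a class relative to $O\cap\M$, and hence an element of $\EE_y$. The value of $\lambda_2$ on it is, up to sign, an element of $\Theta$, and so is nonzero.
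\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The quotient $F_q/F_{q+1}$ embeds in $\HH_d(\K_g)/F_{q+1}$, so it is torsion-free by Theorem \ref{main1}. The case $q=0$ is part of Theorem \ref{main3}, and the case $q=d-1$ follows from Theorem \ref{main4}.

For the remaining $q$ we choose a nonempty reduced $\sigma$ of weight $q$. If $q=d$, take $N$. If $2\leq d-q\leq2g-4$, write $d-q=2h-3+n$ with $n\in\{1,2\}$. Then $2\leq h\leq g-n$. So there is a reduced $\sigma$ with one piece of genus $h$ having $n$ boundary components, whose other nonplanar pieces are one-holed tori.

By Theorem \ref{main3}, the summand of $\sigma$ in Theorem \ref{main2} is nonzero. The image of $\GG_\sigma$ in $\Sp(2g,\Z)$ preserves a nontrivial splitting of $\HH$ and so has infinite index. As a $\Z[\UU]$-module, this summand is therefore an infinite direct sum of nonzero torsion-free modules.
\end{proof}

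\end{document}
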